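\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cU}{\mathrm{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Improved Upper Bound for\\ Marton's Covering Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song and Yue~\cite{sy26} proved that every set $A\subseteq\F_2^n$ with
$|A+A|\leq K|A|$ lies in at most $2K^{5.287}$ cosets of a subspace no larger
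than $A$. Their proof rests on $85$ rational identities verified by computer.
We give a short, self-contained proof by induction on the dimension. It needs no
computer and gives the slightly smaller exponent $37/7=5.2857\ldots$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A subset $A$ of $\F_2^n$ has doubling at most $K$ if $|A+A|\leq K|A|$. Dense
subsets of a subspace have small doubling, and so do unions of a few cosets.
Marton's conjecture, published by Ruzsa~\cite{r99}, is a converse with
polynomial losses: for some absolute constant $C$, such a set lies in at most
$2K^C$ cosets of a subspace with at most $|A|$ elements.

The first proof, by Gowers, Green, Manners, and Tao~\cite{ggmt25}, gave $C=12$.
Liao~\cite{l24} reached $C=9$. Song and Yue~\cite{sy26} reached $C=5.287$, the
smallest value we know of in the literature. No exponent below $1.466$ is
possible~\cite{gt09}.

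The passage from $9$ to $5.287$ replaces a calculation with four independent
random variables by a system of linear programs with up to $36$. This raises a
question:
\begin{center}
{\it Does the exponent $5.287$ have a proof that can be checked by hand?}
\end{center}
We show that it does.

\subsection{Our Result}

\begin{theorem}[Covering bound, informal version of Theorem~\ref{thm:formal}]
\label{thm:main}
Every nonempty $A\subseteq\F_2^n$ with $|A+A|\leq K|A|$ is contained in at most
$2K^{5.287}$ translates of some subspace $H$ with $|H|\leq|A|$.
\end{theorem}

The exponent we prove is $37/7$, which is below the precise value
$5.286816985$ of~\cite{sy26}. The same argument lowers the two entropic
constants of that paper, from $6.287$ to $30/7<4.286$ and from $7.793$ to
$45/7<6.429$ (Corollary~\ref{cor:entropic}). We assume no earlier case of
Marton's conjecture. The only numerical step is the positivity of one cubic
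polynomial.

\section{Technique Overview}\label{sec:tech}

We review the earlier proofs in Sections~\ref{sec:tech:ggmt}
and~\ref{sec:tech:sy}, and describe ours in Section~\ref{sec:tech:ours}.

\subsection{Summary of GGMT25 and Liao24}\label{sec:tech:ggmt}

Both papers minimize the entropic Ruzsa distance plus $\eta$ times a penalty
that measures how far the variables have moved from $A$. For a single variable
$X$ with self-distance $d$, the natural competitors are the sum $X_1+X_2$ of two
independent copies and the fibre $X_1\mid X_1+X_2$. Their distances add up to
$2d-I$, where $I$ is a conditional mutual information. In characteristic two, a
sum of two fibres has self-distance at most $3I$ on average.

At a minimizer neither competitor wins, which gives $I\leq2\eta d$. For small
$\eta$ the sum of two fibres then wins unless $d=0$. Liao shows that every
$\eta<1/8$ is small enough. With his choice of penalty this gives the exponent
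$1+8$.

\subsection{Summary of SY26}\label{sec:tech:sy}

Song and Yue keep Liao's penalty and enlarge the list of competitors. They work
with ensembles of conditional laws, and they improve Liao's inequality jointly
with $84$ auxiliary inequalities on all powers of the group. The improvement is
certified by $85$ rational identities with up to $454$ terms each. A scaling
argument, started from Liao's theorem, then yields the exponent $1+4.287$.

\subsection{Summary of Our Proof}\label{sec:tech:ours}

\paragraph{A potential in place of a penalty.}
We attach to each ensemble $\cX$ a number $\Psi[\cX]$ that bounds its distance
from the nearest subspace. We then prove
\begin{equation}\label{eq:goal}
\dist[\cX]\geq\kappa\,\Psi[\cX],\qquad \kappa:=\tfrac7{15},
\end{equation}
where $\dist[\cX]$ is the entropy gained by adding an independent copy. Call
$\cX$ \emph{balanced} if no linear quotient has less entropy per dimension than
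$\cX$ itself. A balanced ensemble with entropy $\theta n$ in dimension $n$ has
$\Psi=n\theta(1-\theta)$.

\paragraph{The induction.}
Take a counterexample to Eq.~\eqref{eq:goal} of least dimension, and write
$\dist[\cX]=\delta n$. It is balanced, since otherwise it splits into two smaller
ensembles. The main point is that \emph{its sum and its fibre are balanced too},
by the induction hypothesis for its quotients and its restrictions. Their
potentials are therefore known exactly. Their entropies are
$(\theta\pm\delta)n$, so the terms linear in $\delta$ cancel, and the worst
counterexample satisfies $I\leq2\kappa n\delta^2$. This quadratic bound replaces
the linear bound $I\leq2\eta d$. It is strong enough that one use of the
estimate $3I$ gives a contradiction.

\paragraph{Sources of the ideas.}
The use of an extremal variable and the four-copy estimate
(Lemma~\ref{lem:four}) come from~\cite{ggmt25}. The latter builds on Tao's
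entropic Balog--Szemer\'edi--Gowers lemma~\cite{t10} and on the fibring
inequality of Green, Manners, and Tao~\cite{gmt23}. The sum and the fibre are
Ar\i kan's polar transforms~\cite{a09}, for which entropy gains of order
$\theta(1-\theta)$ are familiar~\cite{gv14}. Abbe, Sandon, Shashkov, and
Viazovska~\cite{assv24} applied Marton's conjecture to polarization.
Balancedness is semistability in the sense of Harder and
Narasimhan~\cite{hn75}, and splitting along an optimal subspace follows the
treatment of Brascamp--Lieb inequalities in~\cite{bcct08}.

The closest work in technique is that of Park~\cite{p26}, which continues work
of Cohen and Zakharov~\cite{cz25} on sets of moderate doubling. Park minimizes
quotient entropy plus a multiple of dimension, and imposes on ensembles a
sparsity condition of which balancedness is a special case. He also states the
four-copy estimate for ensembles and tests subspaces against a fresh label, as we
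do in Lemma~\ref{lem:fresh}. His argument takes the theorem of~\cite{ggmt25} as
an input. To our knowledge, the inequality in Eq.~\eqref{eq:goal} and the
induction through Lemma~\ref{lem:children} are new. We prove all the borrowed
lemmas that Theorem~\ref{thm:main} needs.

\section{Preliminaries}\label{sec:preli}

After the notation in Section~\ref{sec:notation}, we reduce covering to finding a
dense coset in Section~\ref{sec:covering}. Ensembles and their potential are
defined in Section~\ref{sec:ensembles}.

\subsection{Notation}\label{sec:notation}

Logarithms are binary, and $G$ is a vector space over $\F_2$ of finite dimension
$n$. For a subspace $V\leq G$, the quotient map is $\pi_V:G\to G/V$. We write
$\cU_S$ for the uniform law on $S$, $P*Q$ for the convolution of two laws, and
$\HH$ for Shannon entropy. The entropic Ruzsa distance is
$\dist[P;Q]:=\HH[P*Q]-\frac12\HH[P]-\frac12\HH[Q]$. Throughout,
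\[
\kappa:=\tfrac7{15},\qquad \psi(\theta):=\theta(1-\theta).
\]
We use the chain rule and the fact that conditioning does not increase entropy.
Two standard consequences are the following.
\begin{itemize}
\item If $X,Y$ are independent, then $\HH[X+Y]\geq\HH[X]$, with equality only if
$X+Y$ is independent of $Y$.
\item (Submodularity.) If $W$ is a function of $X$ and also a function of $Y$,
then $\HH[W]+\HH[X,Y]\leq\HH[X]+\HH[Y]$.
\end{itemize}

\subsection{The covering problem}\label{sec:covering}

The following standard reduction appears in~\cite[Appendix~B]{ggmt25}
and~\cite[Lemma~9]{l24}.

\begin{lemma}[Covering from a dense coset]\label{lem:cover}
Let $A\subseteq G$ be nonempty with $|A+A|\leq K|A|$. Let $V\leq G$, and let
$m:=\max_{t\in G}|A\cap(V+t)|$. Then some subspace $H$ with $|H|\leq|A|$ has at
most $2K\max\{|A|,|V|\}/m$ cosets meeting $A$.
\end{lemma}
\begin{proof}
Let $B\subseteq A$ consist of $m$ points in one coset of $V$. Pick one point $a$
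of $A$ from each coset that meets $A$. The sets $a+B$ are disjoint subsets of
$A+A$, so there are at most $K|A|/m$ such cosets. If $|V|\leq|A|$, take $H:=V$.
Otherwise take $H\leq V$ with $|A|/2<|H|\leq|A|$. Each coset of $V$ then splits
into at most $2|V|/|A|$ cosets of $H$.
\end{proof}

\subsection{Ensembles and the potential}\label{sec:ensembles}

The induction passes to conditional laws, so we carry side information from the
start.

\begin{definition}[Ensemble]
An ensemble $\cX=(X\mid Z)$ on $G$ is a $G$-valued random variable $X$ together
with a jointly distributed label $Z$ in a standard Borel space. Its components
are the laws $P_z$ of $X$ given $Z=z$. Its entropy is
$\HH[\cX]:=\HH[X\mid Z]=\E_z\HH[P_z]$. A single law is an ensemble with a
constant label.
\end{definition}

Infinite label spaces are allowed only so that a maximum is attained in
Lemma~\ref{lem:extremal}. We take entropies only of variables with finitely many
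values.

\begin{definition}[Quotient and restriction]
For $V\leq G$, fix a linear projection $p:G\to V$. Define ensembles on $G/V$ and
on $V$ by
\[
\cX/V:=(\pi_VX\mid Z),\qquad \cX_V:=(pX\mid Z,\pi_VX).
\]
\end{definition}

Two independent copies, each with its own label, give two further ensembles on
$G$.

\begin{definition}[Sum, fibre, and doubling]
Let $(X_1,Z_1)$ and $(X_2,Z_2)$ be independent copies of $(X,Z)$. Define
\[
\cX^+:=(X_1+X_2\mid Z_1,Z_2),\qquad
\cX^-:=(X_1\mid X_1+X_2,Z_1,Z_2),
\]
and $\dist[\cX]:=\HH[\cX^+]-\HH[\cX]\geq0$.
\end{definition}

For a single law, $\dist[P]=\dist[P;P]$. The potential averages the cost of the
best subspace over all prices $\lambda$ for one dimension.

\begin{definition}[Potential]\label{def:potential}
For $0\leq\lambda\leq1$, define
\[
F_\lambda[\cX]:=\min_{V\leq G}\bigl(\HH[\cX/V]+\lambda\dim V\bigr),
\qquad
\Psi[\cX]:=2\int_0^1F_\lambda[\cX]\,d\lambda-\HH[\cX].
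\]
\end{definition}

It can be computed exactly for the following class.

\begin{definition}[Balanced ensemble]
For $n\geq1$, the rate of $\cX$ is $\theta:=\HH[\cX]/n\in[0,1]$. We call $\cX$
balanced if $\HH[\cX/V]\geq\theta(n-\dim V)$ for every $V\leq G$.
\end{definition}

\section{Proof of the Upper Bound}\label{sec:proof}

Section~\ref{sec:basic} collects elementary properties of $\dist$ and $\Psi$.
Section~\ref{sec:least} studies a counterexample of least dimension, and
Section~\ref{sec:four} bounds the potential of a balanced fibre. These are
combined in Section~\ref{sec:doubling} to prove Eq.~\eqref{eq:goal}. The covering
bound follows in Section~\ref{sec:consequences}.

\subsection{Entropy and potential identities}\label{sec:basic}

Sums commute with quotients, and fibres commute with restrictions.

\begin{lemma}[Chain rules]\label{lem:chain}
Let $\cX$ be an ensemble on $G$, and let $W\leq V\leq G$.
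\begin{enumerate}
\item[(a)] $\HH[\cX]=\HH[\cX/V]+\HH[\cX_V]$ and
$\HH[\cX/W]=\HH[\cX/V]+\HH[\cX_V/W]$.
\item[(b)] $\HH[\cX^\pm]=\HH[\cX]\pm\dist[\cX]$.
\item[(c)] $\HH[\cX^+/V]=\HH[\cX/V]+\dist[\cX/V]$ and
$\HH[(\cX^-)_V]=\HH[\cX_V]-\dist[\cX_V]$.
\item[(d)] $\dist[\cX]\geq\dist[\cX/V]+\dist[\cX_V]$.
\end{enumerate}
In particular, $\cX$ of rate $\theta$ is balanced if and only if
$\HH[\cX_V]\leq\theta\dim V$ for every $V\leq G$.
\end{lemma}
\begin{proof}
The variable $\pi_WX$ and the pair $(\pi_VX,\pi_WpX)$ determine each other. The
chain rule gives the second identity in (a), and the first is the case $W=0$.
The last assertion of the lemma follows from (a). Part (b) holds because
$\HH[\cX^+]+\HH[\cX^-]=\HH[X_1,X_2\mid Z_1,Z_2]=2\HH[\cX]$.

For (c), linearity gives $\cX^+/V=(\cX/V)^+$. The ensembles $(\cX^-)_V$ and
$(\cX_V)^-$ both have the variable $pX_1$, and their labels
\[
(X_1+X_2,\,Z_1,\,Z_2,\,\pi_VX_1)\quad\text{and}\quad
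(pX_1+pX_2,\,Z_1,\,\pi_VX_1,\,Z_2,\,\pi_VX_2)
\]
determine each other. Now apply (b) to $\cX/V$ and to $\cX_V$.

For (d), the ensembles $(\cX^+)_V$ and $(\cX_V)^+$ have the same variable, and
the label of the second determines the label of the first. Hence
\[
\HH[\cX^+]=\HH[\cX^+/V]+\HH[(\cX^+)_V]\geq\HH[(\cX/V)^+]+\HH[(\cX_V)^+].
\]
Subtract the first identity in (a).
\end{proof}

The potential controls the best subspace at each single price.

\begin{lemma}[Properties of the potential]\label{lem:potential}
The function $\lambda\mapsto F_\lambda[\cX]$ is nondecreasing and concave, with
$F_0[\cX]=0$. For every $\lambda\in[0,1]$,
\begin{equation}\label{eq:tent}
F_\lambda[\cX]\leq\lambda\HH[\cX]+\Psi[\cX].
\end{equation}
If $\cX$ is balanced of rate $\theta$, then $\Psi[\cX]=n\psi(\theta)$.
\end{lemma}
\begin{proof}
The function is a minimum of nondecreasing affine functions, and $V=G$ shows
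that $F_0=0$. Since $\HH[\cX_V]\leq\dim V$, Lemma~\ref{lem:chain}(a) shows that
$F_1=\HH[\cX]$, attained at $V=0$. Thus $g(\lambda):=F_\lambda-\lambda\HH[\cX]$
is concave and vanishes at $0$ and $1$. The region under its graph has area
$\Psi[\cX]/2$ and contains a triangle of base $1$ and height $g(\lambda)$. This
is Eq.~\eqref{eq:tent}.

If $\cX$ is balanced, then $F_\lambda=n\min\{\lambda,\theta\}$, attained at $V=G$
or $V=0$. The value of $\Psi$ follows from
\begin{equation}\label{eq:integral}
2\int_0^1\min\{\lambda,\theta\}\,d\lambda=2\theta-\theta^2.\qedhere
\end{equation}
\end{proof}

If Eq.~\eqref{eq:goal} fails on $G$, it has a worst counterexample.

\begin{lemma}[Extremal ensembles]\label{lem:extremal}
The quantity $\kappa\Psi[\cX]-\dist[\cX]$ attains a maximum over the ensembles on
$G$. It is at most $0$ whenever $\dist[\cX]=0$.
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of the random component $P_Z$. It is a Borel
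probability measure on the simplex of laws on $G$. Every such measure arises,
and these measures form a weakly compact set. The quantities
$\HH[\cX/V]=\int\HH[\pi_VP]\,d\mu(P)$ and
$\HH[\cX^+]=\iint\HH[P*Q]\,d\mu(P)\,d\mu(Q)$ are continuous in $\mu$. There are
finitely many subspaces $V$, so $\Psi$ and $\dist$ are continuous too. This gives
the maximum.

Suppose $\dist[\cX]=0$. Then $\HH[P*Q]=\HH[P]=\HH[Q]$ for almost every pair of
independent components $P,Q$. Let $S(P)$ be the group of translations that
preserve $P$, and let $D(P)$ be the span of the differences of points in its
support, so that $S(P)\leq D(P)$. The equality $\HH[P*Q]=\HH[P]$ says that the
translates of $P$ by points in the support of $Q$ all coincide. Hence
$D(Q)\leq S(P)$, and likewise $D(P)\leq S(Q)$. So all four subspaces are equal.
Fixing a typical $Q$, we find one subspace $V$ such that almost every $P$ is
uniform on a coset of $V$. Then $F_\lambda\leq\lambda\dim V=\lambda\HH[\cX]$ for
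all $\lambda$, and $\Psi[\cX]\leq0$.
\end{proof}

\subsection{Counterexamples of least dimension}\label{sec:least}

In this subsection $n\geq1$, and we assume that Eq.~\eqref{eq:goal} holds for all
ensembles on spaces of dimension less than $n$. A \emph{counterexample} is an
ensemble $\cX$ on $G$ with $\dist[\cX]<\kappa\Psi[\cX]$.

An unbalanced ensemble splits into two smaller ones with no loss of potential.

\begin{lemma}[Splitting]\label{lem:split}
Every counterexample is balanced.
\end{lemma}
\begin{proof}
Suppose $\cX$ has rate $\theta$ and is not balanced, so that
$F_\theta[\cX]<\theta n$. Let $V$ attain $F_\theta[\cX]$. The subspaces $0$ and
$G$ both give the value $\theta n$, so $0<\dim V<n$. Put $\cQ:=\cX/V$ and
$\cR:=\cX_V$. For every $\lambda$,
\begin{equation}\label{eq:two}
F_\lambda[\cX]\leq F_\lambda[\cQ]+\lambda\dim V,\qquad
F_\lambda[\cX]\leq\HH[\cQ]+F_\lambda[\cR].
\end{equation}
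The first bound restricts the minimum to subspaces containing $V$. The second
restricts it to subspaces of $V$ and uses Lemma~\ref{lem:chain}(a).

At $\lambda=\theta$ both left sides equal $\HH[\cQ]+\theta\dim V$. Hence
$F_\theta[\cR]\geq\theta\dim V$ and $F_\theta[\cQ]\geq\HH[\cQ]$. By the concavity
and monotonicity in Lemma~\ref{lem:potential},
\[
F_\lambda[\cR]\geq\lambda\dim V\quad(\lambda\leq\theta),\qquad
F_\lambda[\cQ]\geq\HH[\cQ]\quad(\lambda\geq\theta).
\]
Together with Eq.~\eqref{eq:two}, these give
$F_\lambda[\cX]\leq F_\lambda[\cQ]+F_\lambda[\cR]$ for all $\lambda$. Therefore
\[
\kappa\Psi[\cX]\leq\kappa\Psi[\cQ]+\kappa\Psi[\cR]
\leq\dist[\cQ]+\dist[\cR]\leq\dist[\cX].
\]
The first step integrates over $\lambda$ and uses Lemma~\ref{lem:chain}(a). The
second is the induction hypothesis, and the third is Lemma~\ref{lem:chain}(d). So
$\cX$ is not a counterexample.
\end{proof}

The next lemma is the heart of the proof. Every smaller quotient of a
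counterexample reaches a higher rate after summing than the counterexample itself
does. A dual statement holds for restrictions and fibres.

\begin{lemma}[The sum and the fibre stay balanced]\label{lem:children}
Let $\cX$ be a counterexample of rate $\theta$, and put $\delta:=\dist[\cX]/n$.
Then $\cX^+$ and $\cX^-$ are balanced, of rates $\theta+\delta$ and
$\theta-\delta$.
\end{lemma}
\begin{proof}
The rates are given by Lemma~\ref{lem:chain}(b). By Lemma~\ref{lem:split} the
ensemble $\cX$ is balanced, so $\delta<\kappa\psi(\theta)$ by
Lemma~\ref{lem:potential}.

\emph{The sum.} We need $\HH[\cX^+/V]\geq(\theta+\delta)k$, where $k:=n-\dim V$.
This is an equality for $V=0$, so assume $k<n$ and put $\cQ:=\cX/V$. Quotients of
$\cQ$ are quotients of the balanced ensemble $\cX$. Hence $\HH[\cQ]\geq\theta k$
and $F_\lambda[\cQ]\geq k\min\{\lambda,\theta\}$. By Eq.~\eqref{eq:integral},
$\Psi[\cQ]\geq(2\theta-\theta^2)k-\HH[\cQ]$. It follows that
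\[
\HH[\cX^+/V]\geq\HH[\cQ]+\kappa\Psi[\cQ]
\geq(1-\kappa)\HH[\cQ]+\kappa(2\theta-\theta^2)k
\geq(\theta+\kappa\psi(\theta))k\geq(\theta+\delta)k.
\]
The first step is Lemma~\ref{lem:chain}(c) with the induction hypothesis. The
other three use the bounds on $\Psi[\cQ]$, $\HH[\cQ]$, and $\delta$, in that
order.

\emph{The fibre.} We need $\HH[(\cX^-)_V]\leq(\theta-\delta)k$, where now
$k:=\dim V$. This is an equality for $V=G$, so assume $k<n$ and put $\cR:=\cX_V$.
Since $\cX$ is balanced, $\HH[\cR]\leq\theta k$. For $W\leq V$,
Lemma~\ref{lem:chain}(a) gives
$\HH[\cR/W]=\HH[\cR]-\HH[\cX_W]\geq\HH[\cR]-\theta\dim W$. Hence
$F_\lambda[\cR]\geq\HH[\cR]-k\max\{\theta-\lambda,0\}$, and integration gives
$\Psi[\cR]\geq\HH[\cR]-\theta^2k$. The same four steps now give
\[
\HH[(\cX^-)_V]\leq\HH[\cR]-\kappa\Psi[\cR]
\leq(1-\kappa)\HH[\cR]+\kappa\theta^2k
\leq(\theta-\kappa\psi(\theta))k\leq(\theta-\delta)k.\qedhere
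\]
\end{proof}

\subsection{Sums of two fibres}\label{sec:four}

The two lemmas here do not use the induction hypothesis. The first is the endgame
of~\cite{ggmt25}, stated for ensembles as in~\cite[Section~6]{p26}.

\begin{lemma}[Four copies]\label{lem:four}
Let $\cX$ be an ensemble, and put $I:=2\dist[\cX]-\dist[\cX^+]-\dist[\cX^-]$. If
$Q_u,Q_v$ are independently drawn components of $\cX^-$, then
\[
\E_{u,v}\dist[Q_u*Q_v]\leq3I.
\]
\end{lemma}
\begin{proof}
Take independent copies $(X_i,Z_i)$ of $(X,Z)$ for $1\leq i\leq4$. Put
\[
T:=(X_1+X_2+X_3+X_4,\,Z_1,Z_2,Z_3,Z_4),
\]
and put $L:=X_1+X_3$, $M:=X_2+X_3$, $N:=X_1+X_2$. In characteristic two,
$M=L+N$. Permuting the copies only reorders the entries of $T$, so
$\HH[L\mid T]$, $\HH[M\mid T]$, and $\HH[N\mid T]$ have a common value $h$.

Up to a relabelling, $(\cX^+)^-=(N\mid T)$ and $(\cX^-)^+=(L\mid N,T)$. In
particular, the components of $(L\mid N,T)$ are the laws $Q_u*Q_v$. By
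Lemma~\ref{lem:chain}(b),
\[
h=\HH[\cX]+\dist[\cX]-\dist[\cX^+],\qquad
\HH[L\mid N,T]=\HH[\cX]-\dist[\cX]+\dist[\cX^-]=h-I.
\]
Let $L'$ be a conditionally independent copy of $L$ given $(N,T)$, and put
$M':=L'+N$. The variable $L+L'=M+M'$ is a function of $(L,L')$ and also of
$(M,M')$. Together these two pairs carry the same information as $(L,L',N)$.
Therefore
\[
\HH[L+L'\mid T]\leq\HH[L,L'\mid T]+\HH[M,M'\mid T]-\HH[L,L',N\mid T]
\leq4h-\bigl(h+2(h-I)\bigr)=h+2I.
\]
The first step is submodularity given $T$. The second uses subadditivity for the
two pairs and conditional independence for the triple. Finally,
\[
\E_{u,v}\dist[Q_u*Q_v]=\HH[L+L'\mid N,T]-\HH[L\mid N,T]
\leq(h+2I)-(h-I)=3I.\qedhere
\]
\end{proof}

A subspace chosen for $Q_u*Q_v$ depends on the labels $u,v$. To use balancedness,
we test it against a third, independent component.

\begin{lemma}[A fresh component]\label{lem:fresh}
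Let $\cQ$ be a balanced ensemble on $G$ of rate $\beta$, and let $Q_u,Q_v$ be
independently drawn components of $\cQ$. Then
\[
n\psi(\beta)\leq(1+\beta)\dist[\cQ]+\E_{u,v}\Psi[Q_u*Q_v].
\]
\end{lemma}
\begin{proof}
For independent $G$-valued variables $Y,Y'$ and any $V\leq G$,
\[
\HH[Y+Y']=\HH[\pi_V(Y+Y')]+\HH[Y+Y'\mid\pi_V(Y+Y')]
\geq\HH[\pi_VY]+\HH[Y'\mid\pi_VY'],
\]
where we bound the first term by conditioning on $Y'$ and the second by
conditioning on $Y$. Rearranging,
\begin{equation}\label{eq:transfer}
\HH[\pi_VY]\leq\HH[Y+Y']-\HH[Y']+\HH[\pi_VY'].
\end{equation}
Fix $u,v$, and let $V$ attain $F_\beta[Q_u*Q_v]$. With $w$ an independent label,
\begin{align*}
\beta n&\leq\E_w\HH[\pi_VQ_w]+\beta\dim V\\
&\leq\E_w\HH[Q_w*Q_u]-\HH[Q_u]+\HH[\pi_V(Q_u*Q_v)]+\beta\dim V\\
&\leq\E_w\HH[Q_w*Q_u]-\HH[Q_u]+\beta\HH[Q_u*Q_v]+\Psi[Q_u*Q_v].
\end{align*}
The first step holds because $\cQ$ is balanced. The second uses
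Eq.~\eqref{eq:transfer} and $\HH[\pi_VQ_u]\leq\HH[\pi_V(Q_u*Q_v)]$. The third
uses the choice of $V$ and Eq.~\eqref{eq:tent}. Averaging over $u,v$ gives
\[
\beta n\leq\dist[\cQ]+\beta(\beta n+\dist[\cQ])+\E_{u,v}\Psi[Q_u*Q_v].\qedhere
\]
\end{proof}

\subsection{The doubling inequality}\label{sec:doubling}

We can now rule out the worst counterexample.

\begin{theorem}[Doubling inequality]\label{thm:doubling}
Every ensemble $\cX$ on a finite-dimensional vector space over $\F_2$ satisfies
$\dist[\cX]\geq\frac7{15}\Psi[\cX]$.
\end{theorem}
\begin{proof}
We use induction on $n$. Both sides vanish when $n=0$, so let $n\geq1$. By
Lemma~\ref{lem:extremal}, some ensemble $\cX$ on $G$ maximizes
$\kappa\Psi-\dist$. Suppose the maximum $\gamma$ is positive. Let $\theta$ be the
rate of $\cX$, and put $\delta:=\dist[\cX]/n$ and $\beta:=\theta-\delta$.

By Lemmas~\ref{lem:split} and~\ref{lem:children}, the ensembles $\cX,\cX^+,\cX^-$
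are balanced. Their potentials are therefore $n\psi(\theta)$,
$n\psi(\theta+\delta)$, and $n\psi(\beta)$. In particular
\begin{equation}\label{eq:delta}
n\delta=\kappa n\psi(\theta)-\gamma,\qquad 0<\delta<\kappa\psi(\theta),
\end{equation}
where $\delta\neq0$ by Lemma~\ref{lem:extremal}.

\emph{The quantity $I$ is quadratic in $\delta$.} Put
$r:=\kappa n\psi(\beta)-\gamma$ and $\sigma:=\dist[\cX^-]-r$. The maximality of
$\gamma$ gives $\sigma\geq0$ and
$\dist[\cX^+]\geq\kappa n\psi(\theta+\delta)-\gamma$. So the quantity $I$ of
Lemma~\ref{lem:four} satisfies
\begin{equation}\label{eq:I}
I\leq\kappa n\bigl(2\psi(\theta)-\psi(\theta+\delta)-\psi(\theta-\delta)\bigr)-\sigma
=2\kappa n\delta^2-\sigma.
\end{equation}

\emph{The endgame.} Let $Q_u,Q_v$ be independent components of $\cX^-$. Then
\begin{align*}
r&\leq\kappa(1+\beta)(r+\sigma)+\E_{u,v}\bigl(\kappa\Psi[Q_u*Q_v]-\gamma\bigr)\\
&\leq\kappa(1+\beta)(r+\sigma)+3I\\
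&\leq\kappa(1+\beta)r+6\kappa n\delta^2.
\end{align*}
The first step is Lemma~\ref{lem:fresh} for $\cX^-$. The second applies the
maximality of $\gamma$ to each law $Q_u*Q_v$ and then uses
Lemma~\ref{lem:four}. The third uses Eq.~\eqref{eq:I}, $\sigma\geq0$, and
$\kappa(1+\beta)\leq3$. By Eq.~\eqref{eq:delta},
\[
r=n\delta+\kappa n\bigl(\psi(\beta)-\psi(\theta)\bigr)
=n\delta\bigl(1+\kappa(\theta+\beta-1)\bigr).
\]
Substituting this and dividing by $n\delta>0$, we obtain
\begin{equation}\label{eq:final}
(1-\kappa-\kappa\beta)(1-\kappa+\kappa\beta+\kappa\theta)\leq6\kappa\delta.
\end{equation}

\emph{The contradiction.} Put $x:=7\theta\in[0,7]$ and $y:=7\delta$. Multiplied
by $15^2$, Eq.~\eqref{eq:final} reads $(8-x+y)(8+2x-y)\leq90y$, that is,
\[
64+8x-2x^2\leq y(90-3x+y).
\]
Eq.~\eqref{eq:delta} gives $0<y<x(7-x)/15<1$. Hence
$15(64+8x-2x^2)\leq x(7-x)(91-3x)$. But with $z:=x-4\leq3$,
\[
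15(64+8x-2x^2)-x(7-x)(91-3x)=12-5z+(46-3z)z^2\geq12-5z+37z^2>0.
\]
This contradiction shows that $\gamma\leq0$.
\end{proof}

\subsection{Entropic and covering consequences}\label{sec:consequences}

Apply Eq.~\eqref{eq:tent} with $\lambda=1/2$, followed by
Theorem~\ref{thm:doubling}. Every ensemble $\cX$ on $G$ then has a subspace $V$
with
\begin{equation}\label{eq:half}
2\HH[\cX/V]+\dim V-\HH[\cX]\leq2\Psi[\cX]\leq\tfrac{30}7\dist[\cX].
\end{equation}
The left side is an average of Ruzsa distances, which gives two entropic bounds.
They are not needed for the covering theorem.

\begin{corollary}[Entropic bounds]\label{cor:entropic}
For any laws $P,Q$ on $G$, there are subspaces $V,V'\leq G$ with
\[
2\dist[P;\cU_V]\leq\tfrac{30}7\dist[P;P],\qquad
\dist[P;\cU_{V'}]+\dist[Q;\cU_{V'}]\leq\tfrac{45}7\dist[P;Q].
\]
\end{corollary}
\begin{proof}
Since $2\dist[P;\cU_V]=2\HH[\pi_VP]+\dim V-\HH[P]$, the first bound is
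Eq.~\eqref{eq:half} for a single law. For the second, let $\cX$ have components
$P$ and $Q$ with probability $1/2$ each. The entropic Ruzsa triangle inequality
$\dist[P;R]\leq\dist[P;Q]+\dist[Q;R]$ (see~\cite{t10}) gives
\[
\dist[\cX]=\tfrac14\bigl(\dist[P;P]+2\dist[P;Q]+\dist[Q;Q]\bigr)
\leq\tfrac32\dist[P;Q].
\]
Now apply Eq.~\eqref{eq:half} to $\cX$.
\end{proof}

For the uniform law on $A$, Eq.~\eqref{eq:half} produces the dense coset that
Lemma~\ref{lem:cover} requires.

\begin{theorem}[Covering bound, formal version of Theorem~\ref{thm:main}]
\label{thm:formal}
Let $n\geq1$ and $K\geq1$, and let $A\subseteq\F_2^n$ be a nonempty set with
$|A+A|\leq K|A|$. Then at most $2K^{37/7}$ translates of some subspace
$H\leq\F_2^n$ with $|H|\leq|A|$ cover $A$.
\end{theorem}
\begin{proof}
The law $\cU_A*\cU_A$ is supported on $A+A$, so $\dist[\cU_A]\leq\log K$. Take
$V$ from Eq.~\eqref{eq:half} for $\cU_A$, and put $m:=\max_t|A\cap(V+t)|$. Then
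\[
\log\frac{\max\{|A|,|V|\}}m\leq\log\frac{|A||V|}{m^2}
\leq2\HH[\pi_V\cU_A]+\dim V-\log|A|\leq\tfrac{30}7\log K.
\]
The first step uses $m\leq\min\{|A|,|V|\}$. The second holds because every atom
of $\pi_V\cU_A$ has mass at most $m/|A|$, so that
$\HH[\pi_V\cU_A]\geq\log(|A|/m)$. The third is Eq.~\eqref{eq:half}.
Lemma~\ref{lem:cover} now gives a cover by at most $2K\cdot K^{30/7}=2K^{37/7}$
translates.
\end{proof}

\section*{GenAI Usage Disclosure}

An AI system produced the proof and the text of this paper. No step of the
argument relies on machine computation.

\end{document}
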